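\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcounter{parno}[section]
\renewcommand{\theparno}{\thesection.\arabic{parno}}
\newcommand{\p}{\medskip\refstepcounter{parno}\noindent\textbf{\theparno}\ }

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Vac}{\mathcal{V}_{ac}}
\newcommand{\Vw}{\mathcal{V}_{w}}
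\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Representations of Hardy Algebras: Absolute Continuity, Wandering Vectors, and Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a $W^*$-correspondence over $M$. Muhly and Solel characterized the representations of the tensor algebra $\mathcal{T}_+(E)$ that extend to the Hardy algebra $H^\infty(E)$, and they asked whether Kennedy's theorem on absolutely continuous row isometries holds in their setting. The answer was known for correspondences of directed graphs. We give it for every $E$. Unless $E$ has a periodic part, a representation extends precisely when its minimal isometric dilation is spanned by wandering vectors, and the dilation then generates a Hardy algebra. If $E$ has a periodic part, this fails. We also show that the analytic part of every isometric representation is spanned by wandering vectors if and only if $E$ has no periodic part of type II. The proofs rest on a theorem about endomorphisms of von Neumann algebras.
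\end{abstract}

\section{Introduction}

An isometry $V$ on a Hilbert space $H$ can resemble the unilateral shift in three ways. Its polynomial calculus may extend to a weak-$*$ continuous representation of $H^\infty(\T)$. The extension may be an isomorphism of $H^\infty(\T)$ onto the ultra-weakly closed algebra generated by $V$. And $H$ may be spanned by vectors that wander for $V$. The spectral theorem shows that the last two properties are equivalent. The first is weaker: multiplication by the variable on $L^2$ of a half circle has an $H^\infty$ calculus, but it has no wandering vectors and the algebra it generates is self-adjoint (see \cite{W52}).

Now let $E$ be a $W^*$-correspondence over a $W^*$-algebra $M$, with tensor algebra $\mathcal{T}_+(E)$ and Hardy algebra $H^\infty(E)$. In \cite{MS11}, Muhly and Solel attach to each completely contractive covariant representation $(T,\sigma)$ of $E$ on $H$ an absolutely continuous subspace $\Vac$. Their main theorem says that $T\times\sigma$ extends ultra-weakly continuously to $H^\infty(E)$ if and only if $\Vac=H$, and that $\Vac$ is spanned by the ranges of the pure superharmonic operators of a completely positive map. For an isometric representation they also construct a structure projection $P$, such that the algebra generated on $P^\perp H$ is a Hardy algebra. If $\Vw$ is the closed span of the wandering vectors, then
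\begin{equation}\label{eq:three}
\Vw\subseteq P^\perp H\subseteq\Vac .
\end{equation}
These subspaces correspond to the three properties above. The question raised in \cite[Section 7 and Remark 7.11]{MS11} amounts to this:
\begin{quote}
\emph{When are the inclusions in \eqref{eq:three} equalities?}
\end{quote}

For $M=\mathbb C$ and $E=\mathbb C^d$ the question goes back to Davidson, Katsoulis and Pitts \cite{DKP} and to Davidson, Li and Pitts \cite{DLP}. Kennedy settled that case. He proved in \cite{K11} that the first inclusion is always an equality, and in \cite{K13} that so is the second when $d\ge2$. The most general result we know of is due to Davidson, Dor-On and Li \cite{DDL}, who treated the correspondence of a countable directed graph, so that $M$ is abelian and atomic. There the first inclusion is again always an equality, and the second can fail only because of a cycle that acts as a unitary operator. Their proof reduces the problem, vertex by vertex, to Kennedy's theorems. For general $M$ there are no vertices to work with.

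We answer the question for every $E$. Recall that a central projection $s\in M$ is \emph{$E$-saturated} if $\xi s=\varphi(s)\xi s$ for all $\xi\in E$, where $\varphi$ is the left action. We abbreviate $\varphi(z)Ez$ to $zEz$.

\begin{definition}
A nonzero central projection $z\in M$ is \emph{$E$-periodic} if $z=s_1-s_2$ for $E$-saturated projections $s_2\le s_1$, and if, for some $n\ge1$, $(zEz)^{\otimes n}$ is isomorphic to the identity correspondence $Mz$.
\end{definition}

When $M=\mathbb C$, such a projection exists only if $\dim E=1$. For a graph, one exists exactly when some transitive component is a single cycle. When $M$ is a factor, one exists exactly when $E^{\otimes n}\cong M$ for some $n\geq1$; if $E={}_\alpha M$ comes from an endomorphism $\alpha$, this means that a power of $\alpha$ is an inner automorphism.

\begin{theorem}\label{thm:A}
The following assertions about $E$ are equivalent.
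\begin{enumerate}
\item[(1)] There is no $E$-periodic projection.
\item[(2)] $\Vw=P^\perp H=\Vac$ for every isometric representation of $E$.
\item[(3)] A completely contractive representation $T\times\sigma$ extends to an ultra-weakly continuous, completely contractive representation of $H^\infty(E)$ if and only if the space of its minimal isometric dilation is spanned by wandering vectors.
\item[(4)] Every absolutely continuous isometric representation of $E$ has structure projection zero.
\end{enumerate}
When they hold, the weakly closed algebra generated by an absolutely continuous isometric representation $(S,\sigma)$ is completely isometrically isomorphic and ultra-weakly homeomorphic to $H^\infty(E)\varphi_\infty(s)$, where $s$ is the support of $\sigma$.
\end{theorem}

The first inclusion in \eqref{eq:three} has its own, smaller, obstruction, which cannot occur for graphs.

\begin{theorem}\label{thm:B}
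The following assertions about $E$ are equivalent.
\begin{enumerate}
\item[(1)] There is no $E$-periodic projection $z$ with $Mz$ of type II.
\item[(2)] $\Vw=P^\perp H$ for every isometric representation of $E$.
\item[(3)] For every isometric representation of $E$, the ultra-weakly closed algebra it generates is weakly closed.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:decomp} and \ref{thm:P} locate the two gaps in \eqref{eq:three} for an individual representation of an arbitrary $E$.

An isometric representation determines a normal $*$-endomorphism $\theta$ of $\sigma(M)'$, and both $\Vw$ and $\Vac$ depend only on $\theta$. Call a projection $w$ \emph{wandering} if $w\theta^n(w)=0$ for all $n\ge1$. Call $\theta$ \emph{integrable} if the elements $x$ for which $\sum_{n\ge0}\theta^n(xx^*)$ is bounded are ultra-weakly dense. This is the one-sided form of the integrability of \cite{CT,P77}, and it corresponds to transience in the sense of \cite{GK}. Most of our work goes into the following result.

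\begin{theorem}\label{thm:C}
Let $\theta$ be an integrable normal $*$-endomorphism of a von Neumann algebra $N$ with separable predual. If $\theta$ has no nonzero wandering projection, then $\theta$ is an automorphism, and $(N,\theta)$ is a direct sum of systems in each of which some positive power of $\theta$ is inner.
\end{theorem}

From Kennedy's papers, which build on dual algebra methods such as those of \cite{B98}, we take the plan of constructing a vector by successive approximation in the predual of an operator system of Toeplitz operators. We do not use his theorems. The approximations are produced differently here, by a dimension count when $\theta$ preserves a trace and by sums with random phases when it does not.

Section \ref{sec:prelim} collects what we need from \cite{MS11}. Section \ref{sec:cons} makes some reductions, Section \ref{sec:crit} sets up the successive approximation, and Section \ref{sec:proof} proves Theorem \ref{thm:C}. We return to representations in Section \ref{sec:ac}. Section \ref{sec:periodic} contains the examples and the proofs of Theorems \ref{thm:A} and \ref{thm:B}, together with a solution of \cite[Problem 6.1]{MS11} and a decomposition of Lebesgue--von Neumann--Wold type.

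\section{Background and Preliminaries}\label{sec:prelim}

\p We keep the standing assumptions of \cite{MS11}, whose results we cite by their numbers in the arXiv version. Thus $M$ has separable predual, $E$ is self-dual and countably generated, $\varphi$ is normal and unital, and Hilbert spaces are separable. Tensor powers of $E$ are self-dual completions. The algebra $H^\infty(E)$ is generated ultra-weakly by the diagonal action $\varphi_\infty(M)$ and the creation operators $T_\xi$ on the Fock space $\cF(E)$; see \cite{MS04}. Square brackets denote closed linear spans, and $c(e)$ is the central support of a projection $e$. We use the comparison and type theory of von Neumann algebras freely \cite{T79}.

\p\label{par:ext} A completely contractive covariant representation $(T,\sigma)$ on $H$ is given by a unital normal representation $\sigma$ of $M$ and a contraction $\widetilde T:E\otimes_\sigma H\to H$ that intertwines the actions of $M$. It is \emph{isometric} if $\widetilde T$ is an isometry. Put $\Phi_T(b)=\widetilde T(I\otimes b)\widetilde T^*$ for $b\in\sigma(M)'$. A positive $Q\in\sigma(M)'$ is \emph{pure superharmonic} if $\Phi_T(Q)\le Q$ and $\Phi_T^n(Q)\to0$ strongly. By \cite[Theorems 4.7 and 4.11]{MS11}, $\Vac$ is the closed span of the ranges of these operators, and the following are equivalent: $\Vac=H$, i.e., $(T,\sigma)$ is \emph{absolutely continuous}; $T\times\sigma$ has an ultra-weakly continuous, completely contractive extension to $H^\infty(E)$; the minimal isometric dilation of $(T,\sigma)$ is absolutely continuous.

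\p\label{par:sat} Let $(S,\sigma)$ be isometric. The support $s$ of the restriction of $\sigma$ to an invariant subspace $K$ is $E$-saturated. Indeed, if $\eta=\varphi(s^\perp)\xi s$, then $S(\eta)K=0$, so $\sigma(\langle\eta,\eta\rangle)K=0$ and $\eta=0$. Also, if a normal representation $\tau$ of $M$ has $E$-saturated support $s$, then the induced representation $\tau^{\cF(E)}$ is completely isometric on $H^\infty(E)\varphi_\infty(s)$ \cite[Theorem 6.9]{MS11}.

\p\label{par:structure} For isometric $(S,\sigma)$, let $\cS$ be the ultra-weakly closed algebra generated by $\sigma(M)$ and $S(E)$, and let $\cS_0$ be its ultra-weakly closed ideal generated by $S(E)$. A vector $h$ is \emph{wandering} if $\sigma(M)h\perp S(E^{\otimes n})h$ for all $n\ge1$. We need the following facts from \cite[Lemmas 7.2 and 7.6, Proposition 7.5, Theorems 7.8 and 7.9]{MS11}. There is a projection $P\in\cS$, the \emph{structure projection}, with $\bigcap_k\cS_0^k=W^*(\cS)P$. The space $P^\perp H$ is invariant, and \eqref{eq:three} holds. The \emph{model projection} $\mathsf e\in M$ is the central projection defined by $\sigma^{-1}(\cS_0)=M\mathsf e^\perp$. It is also the support of the action of $M$ on the span of the wandering vectors of the infinite ampliation $(S^{(\infty)},\sigma^{(\infty)})$, and $\sigma(\mathsf e)$ is the central support of $P^\perp$ in $\sigma(M)'$. Finally, $\cS P^\perp$ is completely isometrically isomorphic and ultra-weakly homeomorphic to $H^\infty(E)\varphi_\infty(\mathsf e)$.

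\p\label{par:En} Let $\theta$ be a normal $*$-endomorphism of a von Neumann algebra $N\subseteq B(H)$. For $n\ge0$ put
\[
\cE_n=\{A\in B(H)\mid \theta^n(b)A=Ab\ \text{ for all }b\in N\}.
\]
Then $\cE_0=N'$, $\cE_m\cE_n\subseteq\cE_{m+n}$, and $\cE_m^*\cE_n\subseteq\cE_{n-m}$ for $m\le n$. Since every normal representation of $N$ is contained in a multiple of the identity representation, $[\cE_ngH]=\theta^n(g)H$ for each projection $g\in N$.

If $(S,\sigma)$ is isometric, then $\theta=\Phi_S$ is such an endomorphism of $N=\sigma(M)'$, and
\begin{equation}\label{eq:En}
S(E^{\otimes n})=\cE_n .
\end{equation}
One inclusion is clear. If $A\in\cE_n$, then $\eta\mapsto A^*S(\eta)$ is a bounded module map of $E^{\otimes n}$ into $\sigma(M)$. By self-duality it equals $\eta\mapsto S(\xi)^*S(\eta)$ for some $\xi$, and then $A=S(\xi)$. It follows that the invariant subspaces of $\cS$ are the ranges of the projections $g\in N$ with $\theta(g)\le g$, that $gH$ reduces $\cS$ if $\theta(g)=g$, and that $h$ is wandering if and only if the projection onto $[\sigma(M)h]$ is wandering.

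\p\label{par:int} For $b\in N_+$ write $\Sigma(b)=\sum_{n\ge0}\theta^n(b)$. Call $x\in N$ \emph{integrable} if $\Sigma(xx^*)$ is bounded. The integrable elements form a right ideal $\fn$ with $\theta(\fn)\subseteq\fn$. Wandering projections are integrable, and so are subprojections of integrable projections. The pure superharmonic operators are exactly the bounded sums $\Sigma(b)$, so $\Vac=[\fn H]$ when $\theta=\Phi_S$. If $\theta$ is integrable, then $\fn$, being a dense right ideal, contains a net of positive contractions that converges strongly to $1$.

\p\label{par:extend} Let $\alpha$ be a normal $*$-endomorphism of $N$, let $e$ be a projection, and let $v\in\alpha(e)Ne$ satisfy $\alpha(b)v=vb$ for $b\in eNe$. Choose partial isometries $u_j$ with $u_j^*u_j\le e$ and $\sum u_ju_j^*=c(e)$. Then $\hat v=\sum_j\alpha(u_j)vu_j^*$ satisfies $\alpha(b)\hat v=\hat vb$ for all $b\in N$. Moreover,
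\[
\hat v_1^*\hat v_2=\sum u_jv_1^*v_2u_j^*,\qquad \hat v\hat v^*=\sum\alpha(u_j)vv^*\alpha(u_j)^*.
\]

\section{Endomorphisms without Wandering Projections}\label{sec:cons}

A \emph{system} is a pair $(N,\theta)$ consisting of a von Neumann algebra with separable predual and a normal $*$-endomorphism. Let $Z$ be the center of $N$, and $Z^\theta$ the set of its elements fixed by $\theta$. The system is \emph{conservative} if it has no nonzero wandering projection. A nonzero projection $e$ is \emph{$\theta$-periodic} if there are $n\ge1$ and $v\in N$ with $v^*v=e$ and $\theta^n(b)=vbv^*$ for all $b\in eNe$. The system is \emph{aperiodic} if there is no such $e$. In a conservative system, $c_\theta(e)$ denotes the smallest projection in $Z^\theta$ that dominates $e$; we call it the \emph{hull} of $e$.

\begin{lemma}\label{lem:cons}
Let $(N,\theta)$ be conservative.
\begin{enumerate}
\item[(1)] If $g$ is a projection and $\theta(g)\le g$, then $\theta(g)=g$. Hence $\theta$ is unital and injective.
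\item[(2)] If $z$ is a central projection, $n\ge1$, and $\theta^n(z)\le z$, then $\theta^n(z)=z$.
\item[(3)] $c_\theta(e)=\bigvee_{n\ge0}c(\theta^n(e))$, and $c_\theta(\theta(e))=c_\theta(e)$.
\item[(4)] If $e$ is $\theta$-periodic, then a positive power of $\theta$ is an inner automorphism of $Nc_\theta(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $g-\theta(g)$ is wandering. For (2), put $w=z-\theta^n(z)$. The projections $\theta^j(z)$ commute, because $\theta^j(z)$ is central in $\theta^j(N)$. Hence the $\theta^j(w)$ commute, and $\Sigma(w)\le n$. By (1), $g=\bigvee_j\theta^j(w)$ satisfies $g=\theta^m(g)\le\theta^m(\Sigma(w))\to0$, so $w=0$. Assertion (3) follows from (1), the inequality $\theta(c(f))\le c(\theta(f))$, and the injectivity of $\theta$.

For (4), put $z=c(e)$. By paragraph \ref{par:extend}, there is $k\in N$ with $k^*k=z$ and $\theta^n(b)=kbk^*$ for $b\in Nz$. Then $\theta^n(z)=kk^*\le z$, so $k$ is a unitary of $Nz$, by (2). For $0<j<n$, let $z_j=c(\theta^j(z))$. The injective map $\theta^{n-j}$ sends $Nz_j$ into $Nz$, and it already sends $\theta^j(Nz)$ onto $Nz$. So $Nz_j=\theta^j(Nz)$, and $\theta^j(k)$ implements $\theta^n$ on this algebra. The supremum of $z$ and the $z_j$ is $c_\theta(e)$.
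\end{proof}

Call a nonzero system \emph{exceptional} if it is integrable, conservative and aperiodic. These properties pass to $Nc$ for every nonzero projection $c\in Z^\theta$. By Lemma \ref{lem:cons}(4) and a maximality argument, Theorem \ref{thm:C} will follow once we show that there are no exceptional systems.

An \emph{atom} is a nonzero projection $e$ with $eNe=Z^\theta e$. A trace $\tau$ is \emph{subinvariant} if $\tau\circ\theta\le\tau$. The system is \emph{traceless} if there is no nonzero projection $c\in Z^\theta$ for which $Nc$ has a faithful, normal, semifinite, subinvariant trace.

\begin{lemma}\label{lem:cases}
If there is an exceptional system, then there is one of the following kinds.
\begin{enumerate}
\item[(a)] It has no atoms, and it has a faithful, normal, semifinite, subinvariant trace.
\item[(b)] It has no atoms, and it is traceless.
\item[(c)] It is traceless, $N$ is of type I, $Z=Z^\theta$, and there are isometries $k_1,k_2\in N$ with orthogonal ranges such that $\theta(b)k_i=k_ib$ for all $b\in N$.
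\end{enumerate}
\end{lemma}

\begin{proof}
If the system has no atoms, then it is of kind (b) or has a summand of kind (a). So let $e$ be an atom and put $z=c(e)$. Then $e$ is abelian and $Nz$ has center $Z^\theta z$. We pass to the first return map. The projections
\[
r_n=z\,\theta(z^\perp)\cdots\theta^{n-1}(z^\perp)\,\theta^n(z),\qquad n\ge1,
\]
are mutually orthogonal, and $r_n$ commutes with $\theta^n(N)$. So $\beta(b)=\sum_nr_n\theta^n(b)$ is a normal $*$-endomorphism of $Nz$. Inserting the factors $\theta^j(z)+\theta^j(z^\perp)$, $0<j<n$, into $z\theta^n(b)$ gives
\[
\sum_{k\ge1}\beta^k(b)=z\sum_{n\ge1}\theta^n(b),\qquad b\in(Nz)_+ .
\]
Thus $\beta$ is integrable and conservative. In particular it is unital, and so it fixes $Z^\theta z$ pointwise.

Suppose $\beta(e)$ is abelian. Choose $n$ with $r_n\theta^n(e)\ne0$. This projection is $c\beta(e)$ for some projection $c\in Z^\theta$. For $m\ne n$, the normal homomorphism $b\mapsto cr_m\theta^m(b)$ of $Nz$ annihilates $e$, so $cr_m=0$. Therefore $cz=cr_n\le\theta^n(cz)$. Lemma \ref{lem:cons}(2), applied to $1-cz$, gives $\theta^n(cz)=cz$, and so $\theta^n=\beta$ on $Ncz$. Now $ce$ and $\theta^n(ce)$ are abelian projections with central support $cz$, hence equivalent. As $ceNce=Z^\theta ce$, this makes $ce$ $\theta$-periodic, a contradiction.

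So $\beta(e)$ is not abelian, and there is a projection $c\in Z^\theta$ with $ce\ne0$ such that $\beta(ce)$ dominates two orthogonal projections equivalent to $ce$. Paragraph \ref{par:extend} turns the two partial isometries into isometries $k_1,k_2$ of $Ncz$, as in (c), for $\beta$. For every projection $f\le cz$, $\beta^n(f)$ then dominates $2^n$ orthogonal projections equivalent to $f$. Taking $f$ abelian, we see that $(Ncz,\beta)$ is aperiodic and traceless.
\end{proof}

\begin{lemma}\label{lem:halve}
In a conservative system without atoms, every projection $e$ dominates a sequence of projections $e_k\downarrow0$ with $c_\theta(e_k)=c_\theta(e)$.
\end{lemma}

\begin{proof}
Let $e\neq0$. If $f\le e$ and $c_\theta(f)c_\theta(e-f)=0$, then $f=c_\theta(f)e$. Since $e$ is not an atom, some $f\le e$ has $c=c_\theta(f)c_\theta(e-f)\ne0$, and then $cf$ and $c(e-f)$ both have hull $c$. By maximality, $e$ is the sum of two projections with hull $c_\theta(e)$. Keep the one on which a fixed faithful normal state is smaller, and repeat.
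\end{proof}

The next lemma is modeled on Connes's characterization of properly outer automorphisms \cite{C75}. Passing to the images $\theta^m(e)$ lets us handle endomorphisms that are not surjective.

\begin{lemma}\label{lem:flat}
Let $(N,\theta)$ be exceptional, let $e\ne0$ be an integrable projection, and let $\eps>0$. Then there are $m\ge0$ and a nonzero projection $f\le\theta^m(e)$ with $\sum_{n\ge1}f\theta^n(f)f\le\eps$.
\end{lemma}

\begin{proof}
Call $f$ a \emph{descendant} of $e$ if $0\ne f\le\theta^m(e)$ for some $m\geq0$. An upper bound for $\|f\theta^n(f)\|$, or for $\|\sum_{n\ge L}f\theta^n(f)f\|$, is inherited by the descendants of $f$. Since $\theta^L(\Sigma(e))\to0$ strongly, for large $L$ some nonzero spectral projection $f\le e$ of $e\theta^L(\Sigma(e))e$ satisfies $\sum_{n\ge L}f\theta^n(f)f\le\eps/2$. The remaining terms can be treated one at a time. So it suffices to prove, for $\alpha=\theta^n$ and any $e\neq0$, that the infimum $\mu$ of $\|\alpha(f)f\|$ over the descendants $f$ of $e$ is zero.

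Suppose $\mu>0$. Every descendant $f$ satisfies
\begin{equation}\label{eq:lower}
f\alpha(f)f\ge\mu^2f,
\end{equation}
for otherwise a spectral subprojection of $f$ would violate the definition of $\mu$. Also $g=\alpha(f)\wedge f^\perp$ is zero, because $\alpha(g)\perp\alpha(f)\ge g$. Fix $0<\delta<1/32$ and a descendant $d$ with $\|\alpha(d)d\|\le(1+\delta)\mu$. In the polar decomposition $\alpha(d)d=wa$ we then have $w^*w=d$, $ww^*=\alpha(d)$ and $\|a-\mu d\|\le\delta\mu$. So $\gamma(b)=w^*\alpha(b)w$ is a unital $*$-endomorphism of $dNd$.

Let $f\le d$ be a projection and $h$ a unit vector in its range. Since $d\alpha(f)d=a\gamma(f)a$, \eqref{eq:lower} gives $\|\gamma(f)ah\|\ge\mu$, whence $\|\gamma(f)h\|\ge1-\delta$. Thus $\|(d-\gamma(f))f\|\le\sqrt{2\delta}$. The same estimate for $d-f$ yields $\|\gamma(f)-f\|\le\sqrt{2\delta}$. Self-adjoint contractions are norm limits of convex combinations of symmetries, so $\|\gamma-\mathrm{id}\|\le4\sqrt{2\delta}<1$, and $\gamma$ is surjective. An automorphism of a von Neumann algebra at distance less than $2$ from the identity is inner \cite{KR}. Hence $d$ is $\theta$-periodic, a contradiction.
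\end{proof}

\section{A Criterion for the Existence of Wandering Vectors}\label{sec:crit}

In this section $N$ acts on a Hilbert space $H$, and $\theta$ is unital, injective and integrable. Let $\cK=L^2(\T,H)$, write $\lambda$ for the variable on $\T$, and identify $H$ with the constant functions. Let $\cP\subseteq B(\cK)$ be the operator system of trigonometric polynomials $t=\sum_nt_n\lambda^n$ with $t_n\in\cE_n$ and $t_{-n}\in\cE_n^*$ for $n\ge0$. Let $\cP_+$ be the algebra of those with no negative powers. By paragraph \ref{par:En}, $tA$ and $A^*tA$ lie in $\cP$ whenever $t\in\cP$ and $A\in\cP_+$. We consider two kinds of functionals on $\cP$:
\[
\Omega_{\eta,\zeta}(t)=\langle t\eta,\zeta\rangle\quad(\eta,\zeta\in\cK),\qquad
\omega_{h,h'}(t)=\langle t(1)h,h'\rangle\quad(h,h'\in H).
\]
The norm of each is at most the product of the norms of its two vectors. We write $\Omega_\eta$ and $\omega_h$ when the two vectors agree. Thus $\Omega_\xi(t)=\langle t_0\xi,\xi\rangle$ for $\xi\in H$, and $\omega_h=\Omega_h$ exactly when $h$ is wandering.

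A functional on $\cP$ is \emph{normal} if it is the restriction of a normal functional on $B(\cK)$. Fej\'er means show that the unit ball of $\cP$ is ultra-weakly dense in the unit ball of the ultra-weak closure of $\cP$. Hence the normal functionals form a norm closed subspace of $\cP^*$, and each has a normal extension to $B(\cK)$ of almost the same norm. By the Jordan decomposition, if $g$ is hermitian and normal with $\|g\|<\eps$, then there is a positive normal functional $\psi$ on $B(\cK)$ with $\|\psi\|<\eps$ and $g+\psi\ge0$ on the positive elements of $\cP$.

\begin{lemma}\label{lem:normal}
Let $x,y\in\fn$ and $\xi,\xi'\in H$. Then $\omega_{y\xi',x\xi}=\Omega_{\xi',\kappa}+\Omega_{\kappa',\xi}$, where
\[
\kappa=\sum_{k\ge0}\lambda^k\theta^k(y^*)x\xi,\qquad
\kappa'=\sum_{k\ge1}\lambda^k\theta^k(x^*)y\xi' .
\]
Consequently $\omega_{h,h'}$ is normal for all $h,h'\in H$.
\end{lemma}

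\begin{proof}
The series converge in $\cK$ because $x$ and $y$ are integrable. For $A\in\cE_k$ we have $\langle Ay\xi',x\xi\rangle=\langle A\xi',\theta^k(y^*)x\xi\rangle$ and $\langle A^*y\xi',x\xi\rangle=\langle\theta^k(x^*)y\xi',A\xi\rangle$, which proves the formula. The last assertion follows because $[\fn H]=H$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $0\ne\xi\in H$, and let $q\in N'$ be the projection onto $[N\xi]$. Suppose that the following condition holds.
\begin{enumerate}
\item[(R)] For all $h_1,h_2$ in a dense subset of $qH$ and all $\eps>0$, there is $h\in qH$ with $\|\omega_h-\Omega_\xi\|<\eps$ and $\|\omega_{h,h_i}\|<\eps$, $i=1,2$.
\end{enumerate}
Then $\theta$ is not conservative.
\end{proposition}

\begin{proof}
Assume that $\theta$ is conservative. Since $\|h\|^2<\|\xi\|^2+\eps$, condition (R) holds for all $h_1,h_2\in qH$.

We first show that if $\psi$ is a positive normal functional on $B(\cK)$ with $\psi=\psi(q\cdot q)$, then $\psi|_\cP$ is a norm limit of finite sums of functionals $\Omega_\xi(A^*\cdot A)$ with $A\in q\cP_+$. It suffices to treat $\Omega_\eta$ for a trigonometric polynomial $\eta=q\eta$. Multiplying by a power of $\lambda$, we may assume $\eta\in H^2(\T,H)$. Let $p\in N$ be the projection onto $[N'\xi]$, so that $q\le c_\theta(p)$. By Lemma \ref{lem:cons}(3), there are partial isometries $u_j\in N$ and integers $n_j\ge0$ with $\sum u_j^*u_j=c_\theta(p)$ and $u_ju_j^*\le\theta^{n_j}(p)$. The operators
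\[
W_j\Big(\sum_n\lambda^n\eta_n\Big)=\sum_n\lambda^{n+n_j}\theta^n(u_j)\eta_n
\]
on $H^2(\T,H)$ commute with $\cP_+$ and satisfy $\sum W_j^*W_j=c_\theta(p)$. So $\Omega_\eta=\sum_j\Omega_{W_j\eta}$ on $\cP_+$, and hence on $\cP$. Each $W_j\eta$ is fixed by $q$ and lies in $\bigoplus_{n\ge0}\lambda^n\theta^n(p)H=[\cP_+\xi]$. This proves the claim.

Next we construct vectors $h_k\in qH$ and positive normal functionals $\psi_k=\psi_k(q\cdot q)$ such that $\|\psi_k\|\le4^{-k}\|\xi\|^2$, $\|h_{k+1}-h_k\|\le2^{1-k}\|\xi\|$, and
\begin{equation}\label{eq:iter}
\omega_{h_k}+\psi_k\ge\Omega_\xi\quad\text{on the positive elements of }\cP .
\end{equation}
Start with $h_0=0$ and $\psi_0=\Omega_\xi$. Given $h_k$, $\psi_k$ and $\eps>0$, choose $A_1,\dots,A_m\in q\cP_+$ with $\|\psi_k-\sum_i\Omega_\xi(A_i^*\cdot A_i)\|<\eps$ in $\cP^*$. Choose $d_1,\dots,d_m\in qH$ in turn, obtaining $d_i$ from (R) applied to the pair $h_k$, $\sum_{j<i}A_j(1)d_j$. We have
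\[
\omega_{A(1)d}=\omega_d(A^*\cdot A),\qquad \omega_{A(1)d,h}=\omega_{d,h}(\,\cdot\,A),\qquad\|\omega_{h,d}\|=\|\omega_{d,h}\| .
\]
So, if the tolerance in (R) is small enough, $s=\sum_iA_i(1)d_i$ satisfies $\|\omega_s-\psi_k\|<2\eps$ and $\|\omega_{s,h_k}\|<\eps$. Put $h_{k+1}=h_k+s$. The functional $g=\omega_{h_{k+1}}-\omega_{h_k}-\psi_k$ is hermitian and normal, $g=g(q\cdot q)$, and $\|g\|<4\eps$. Hence there is a positive normal $\psi_{k+1}=\psi_{k+1}(q\cdot q)$ with $\|\psi_{k+1}\|<4\eps$ and $g+\psi_{k+1}\ge0$. This gives \eqref{eq:iter} for $k+1$. Since $\|s\|^2\le\|\psi_k\|+2\eps$, the norm estimates hold when $\eps$ is small.

The limit $h=\lim h_k$ satisfies $\omega_h\ge\Omega_\xi$. Evaluating at $(1-A)^*(1-A)$, where $A\in\cP_+$ has no constant term, gives $\|h-A(1)h\|\ge\|\xi\|$. Let $f\in N$ be the projection onto $[\sum_{n\ge0}\cE_nh]$. Then $\theta(f)H\subseteq[\sum_{n\ge1}\cE_nh]$, a subspace of $fH$ that does not contain $h$. This contradicts Lemma \ref{lem:cons}(1).
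\end{proof}

\section{Integrable Endomorphisms}\label{sec:proof}

We now verify (R) for each kind of system in Lemma \ref{lem:cases}. By Proposition \ref{prop:crit}, this shows that no exceptional system exists, and so proves Theorem \ref{thm:C}.

\subsection{The tracial case}

Let $(N,\theta)$ be exceptional of kind (a), with trace $\tau$. We first note that
\begin{equation}\label{eq:rec}
\sum_{n\ge0}\tau(z\theta^n(e))=\infty\qquad\text{for projections $0\ne e\le z$ with $z$ central.}
\end{equation}
Indeed, $\bigvee_{n\ge m}\theta^n(e)$ does not depend on $m$, by Lemma \ref{lem:cons}(1). So every tail of the series is at least $\tau(e)$.

It follows that $\tau\circ\theta=\tau$. Otherwise there would be a nonzero central projection $z$ and $\delta>0$ with $\tau(b)-\tau(\theta(b))\ge\delta\tau(zb)$ for all $b\geq 0$ of finite trace. Taking $b=\theta^n(e)$, where $0\ne e\le z$ has finite trace, and summing over $n$ would contradict \eqref{eq:rec}.

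The next lemma adapts the filling scheme of Chacon and Ornstein \cite{CO} to projections.

\begin{lemma}\label{lem:fill}
Let $p$ be a projection of finite trace and let $m\ge0$. There are partial isometries $v_n\in N$, $n\ge m$, such that $\sum_nv_n^*v_n=p$ and
\[
\sum_{n=m}^K\theta^{K-n}(v_nv_n^*)\le\theta^K(p)\qquad\text{for all }K\ge m .
\]
\end{lemma}

\begin{proof}
Put $f_m=\theta^m(p)$ and $g_m=p$. Given $f_n$ and $g_n$, the comparison theorem provides $v_n$ with $v_nv_n^*\le f_n$ and $v_n^*v_n\le g_n$ such that $f_n'=f_n-v_nv_n^*$ and $g_{n+1}=g_n-v_n^*v_n$ are centrally orthogonal. Put $f_{n+1}=\theta(f_n')$. Then
\[
\theta^K(p)=f_K'+\sum_{n=m}^K\theta^{K-n}(v_nv_n^*).
\]
Let $g=\lim g_n$ and $z=c(g)$, so that $zf_K'=0$ for all $K$. Each $\tau(z\theta^j(\cdot))$ is a trace. Multiplying the last equation by $z$, applying $\tau$, and summing over $m\le K\le J$, we obtain
\[
\sum_{K=m}^J\tau(z\theta^K(p))\le\sum_{j=0}^J\tau(z\theta^j(p-g)).
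\]
Hence $\sum_{j\le J}\tau(z\theta^j(g))\le m\tau(p)$ for all $J$, and $g=0$ by \eqref{eq:rec}.
\end{proof}

Completing the inductive limit of $N\xrightarrow{\theta}N\xrightarrow{\theta}\cdots$ with respect to $\tau$ gives a von Neumann algebra $\widetilde N\supseteq N$ to which $\tau$ extends as a faithful normal semifinite trace and $\theta$ extends as a $\tau$-preserving automorphism. The union of the algebras $N_m=\theta^{-m}(N)$ is dense in $\widetilde N$. Let $E_m$ be the $\tau$-preserving conditional expectation onto $N_m$.

We realize the crossed product of $\widetilde N$ by $\theta$ as the von Neumann algebra $\cR$ of bounded matrices $G=[G_{ij}]_{i,j\in\mathbb Z}$ over $\widetilde N$ with $G_{i+1,j+1}=\theta(G_{ij})$. The \emph{coefficients} of $G$ are the entries $G_n=G_{n0}$, and $(GG')_n=\sum_j\theta^j(G_{n-j})G'_j$. The map $G\mapsto\tau(G_0)$ is a faithful normal semifinite trace on $\cR$, for which $\|G\|_2^2=\sum_n\|G_n\|_2^2$. For $b\in\widetilde N$, let $\pi(b)=\operatorname{diag}(\theta^i(b))$. Let $\cR_0$ be the ultra-weakly dense $*$-subalgebra of elements with finitely many nonzero coefficients, all lying in $\bigcup_mN_m$.

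In Lemma \ref{lem:fill}, the projections $\theta^{-n}(v_nv_n^*)$ are mutually orthogonal and dominated by $p$. So the $v_n$, $n\geq m$, are the coefficients of a partial isometry $V\in\cR$ with $V^*V=\pi(p)$ and $VV^*\le\pi(p)$. The same holds for the truncation $V^{J}$, which keeps the coefficients with $n\le J$, except that $(V^{J})^*V^{J}$ only increases to $\pi(p)$.

\begin{lemma}\label{lem:center}
The center of $\cR$ is $\pi(Z^\theta)$.
\end{lemma}

\begin{proof}
Clearly $\pi(Z^\theta)$ is central. Let $G$ be central, so that $\theta^n(b)G_n=G_nb$ for $b\in\widetilde N$. For $n\ge1$, the element $k=\theta^m(E_m(G_n))$ of $N$ satisfies $\theta^n(b)k=kb$ for $b\in N$. So does the partial isometry $u$ in its polar decomposition, and $u^*u$ is central. If $u\ne0$, choose a nonzero projection $e\le u^*u$ of finite trace. Then $ueu^*\le\theta^n(e)$, and the traces agree, so equality holds and $e$ is $\theta$-periodic. This is impossible. Hence $E_m(G_n)=0$ for all $m$, and $G_n=0$. The same applies to $G^*$. So $G=\pi(c)$ with $c$ central in $\widetilde N$, and $\theta(c)=c$ because $G$ commutes with the shift.

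It remains to show that $c\in N$. Let $p\in N$ be a projection of finite trace, and take $V$ as above for $p$ and $m$. The zeroth coefficient of $V^*\pi(b)V$ is $\sum_{n\ge m}v_n^*\theta^n(b)v_n$. It equals $cp$ when $b=cp$, and it lies in $N$ when $b=E_m(cp)$. So the $L^2$ distance from $cp$ to $L^2(N)$ is at most $\|cp-E_m(cp)\|_2$, which tends to $0$. Thus $cp\in N$ for all such $p$, and $c\in N$.
\end{proof}

\begin{proposition}
Condition (R) holds on $H=L^2(N,\tau)$, with $\xi$ a suitable nonzero projection $p$ of finite trace.
\end{proposition}

\begin{proof}
For $x\in\fn$ the row $(\theta^j(x))_{j\in\mathbb Z}$ is bounded, since $\sum_{j\ge-m}\theta^j(xx^*)=\theta^{-m}(\Sigma(xx^*))$. So $G(x,y)=[\theta^i(x^*)\theta^j(y)]$ belongs to $\cR$ for $x,y\in\fn$. Call $R\in\cR_0$ \emph{analytic} if $R_n=0$ for $n<0$ and every $R_n$ lies in $N$. For such $R$, the element $y\cdot R=\sum_n\theta^n(y)R_n$ lies in $\fn$, and $G(x,y\cdot R)=G(x,y)R$.

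Fix a nonzero integrable projection $e$ of finite trace, and put $D=G(e,e)$. This is a nonzero positive element of the finite algebra $\pi(e)\cR\pi(e)$, whose center is $\pi(Z^\theta e)$ by Lemma \ref{lem:center}. Let $\ctr$ be the center-valued trace of that algebra, and choose $\delta>0$ with $\Pi=\chi_{[\delta,\infty)}(D)\ne0$. For $e_k$ as in Lemma \ref{lem:halve}, $\ctr(\pi(e_k))\downarrow0$. So for large $k$ there is a projection $c\in Z^\theta$ with $ce\ne0$ such that $p=ce_k$ satisfies
\begin{equation}\label{eq:room}
3\ctr(\pi(p))\le\ctr(\Pi).
\end{equation}
Since $e_k$ and $e$ have the same hull, $p\ne0$.

With $\xi=p$ we have $qH=L^2(N)p$, in which $\fn p$ is dense. For $x,y\in\fn p$, Lemma \ref{lem:normal} gives
\begin{equation}\label{eq:L2}
\|\omega_{y,x}\|\le2\|p\|_2\|G(x,y)\|_2,\qquad
\|\omega_y-\Omega_p\|\le2\|p\|_2\|G(y,y)-\pi(p)\|_2 .
\end{equation}

Let $x_1,x_2\in\fn p$. Each $G(x_i,e)$ lies in $\pi(p)\cR\pi(e)$, so its right support is equivalent to a subprojection of $\pi(p)$. By \eqref{eq:room}, there is a partial isometry $W\in\cR$ with $W^*W=\pi(p)$, $WW^*\le\Pi$ and $G(x_i,e)W=0$ for $i=1,2$. Then $B=W(W^*DW)^{-1/2}$ is bounded, $B^*DB=\pi(p)$, and $G(x_i,e)B=0$. By Kaplansky's density theorem, $B$ is an $L^2$ limit of elements $B'=B'\pi(p)$ of $\cR_0$ with $\|B'\|\le\|B\|$. So, given $\eps>0$, we can choose $B'$ with
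\[
\|B'^*DB'-\pi(p)\|_2<\eps,\qquad \|G(x_i,e)B'\|_2<\eps .
\]
Take $m$ so large that the coefficients of $B'$ lie in $N_m$ and vanish for $n<-m$, and take $V$ for $p$ and $m$. Then $R=B'V^{J}$ is analytic, and $y=e\cdot R$ lies in $\fn p$. We have $G(y,y)=R^*DR$ and $G(x_i,y)=G(x_i,e)R$. For large $J$, therefore, $\|G(y,y)-\pi(p)\|_2<2\eps$ and $\|G(x_i,y)\|_2<\eps$. In view of \eqref{eq:L2}, this proves (R).
\end{proof}

\subsection{The traceless case}

Now let $(N,\theta)$ be exceptional of kind (b) or (c). Represent $N$ with a cyclic and separating unit vector $\xi$, so that $q=1$. The plan is to find a projection that is almost unrelated to the two given vectors, to cut it down until it almost wanders, and then to use the absence of a trace to rebuild $\Omega_\xi$ from its forward orbit. We begin with the last step. The construction is in the spirit of \cite{CP}.

Call a finite family of pairs $(r_j,n_j)$, with $r_j\in N$ and $n_j\ge0$, \emph{admissible} for $b\in N_+$ if
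\[
\sum_j\theta^{m-n_j}(r_jr_j^*)\le\theta^m(b)
\]
for some $m\ge\max n_j$. As $\theta$ is injective, the inequality then holds for every such $m$, and $r_jr_j^*\le\theta^{n_j}(b)$.

\begin{lemma}\label{lem:snell}
Let $f$ be a projection and $\delta>0$. Then $c_\theta(f)$ lies in the strong closure of the set $\mathcal D$ of sums $\sum_jr_j^*r_j$ taken over families admissible for $\delta f$.
\end{lemma}

\begin{proof}
Put $c=c_\theta(f)$. The set $\mathcal D$ is convex. If the assertion fails, there is a hermitian normal functional $\psi$ on $N$ with $\sup_{\mathcal D}\psi<\psi(c)$. Multiplying each $r_j$ on the right by the support of $\psi_+$ preserves admissibility, so the same inequality holds for $\psi_+$. Thus we may assume $\psi\ge0$. Define
\[
\Theta(b)=\sup\Big\{\sum_j\psi(r_j^*r_j)\ \Big|\ (r_j,n_j)\text{ is admissible for }b\Big\},\qquad b\in N_+ .
\]
We claim that $\Theta$ is a normal trace. It is monotone, homogeneous and superadditive. If $(r_j,n_j)$ is admissible for $b$ and $w\in N$, then $(\theta^{n_j}(w)r_j,n_j)$ is admissible for $wbw^*$. For $0\le b'\le b$, there is a unique $w=ws(b)$ with $(b')^{1/2}=wb^{1/2}$, where $s(b)$ is the support of $b$, and then $wbw^*=b'$. If $b=b_1+b_2$, the corresponding elements satisfy $w_1^*w_1+w_2^*w_2=s(b)$. This gives subadditivity. If $b_\iota\uparrow b$, they satisfy $w_\iota^*w_\iota\uparrow s(b)$. This gives normality. Taking $b=yy^*$ and $w=v^*$, where $y=v|y|$, gives $\Theta(yy^*)\le\Theta(y^*y)$. The claim follows.

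If $(r_j,n_j)$ is admissible for $\theta(b)$, then $(r_j,n_j+1)$ is admissible for $b$. So $\Theta$ is subinvariant. Let $z_0\le z_1$ be the suprema of the projections on which $\Theta$ is zero and finite, respectively. They are central, and they lie in $Z^\theta$ by subinvariance and Lemma \ref{lem:cons}(1). Since $\Theta(f)<\infty$, we have $c\le z_1$. Since $\Theta(c)\ge\psi(c)>0$, we have $c\not\le z_0$. So $\Theta$ is faithful and semifinite on the nonzero algebra $N(z_1-z_0)$, although the system is traceless.
\end{proof}

In case (b), put $\fn_0=\fn$. In case (c), let $\Tr$ be the extended center-valued trace with $\Tr(e)=c(e)$ for abelian $e$, and let $\fn_0$ consist of the $x\in\fn$ for which $\Tr(xx^*)$ is bounded. In both cases $\fn_0\xi$ is dense in $H$.

\begin{lemma}\label{lem:remote}
Let $x_1,x_2\in\fn_0$, $Q=\Sigma(x_1x_1^*+x_2x_2^*)$ and $\eps>0$. There is an integrable projection $e$ with
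\[
\|\xi-c_\theta(e)\xi\|<\eps,\qquad eQe\le\eps^2,\qquad\langle\Sigma(e)x_i\xi,x_i\xi\rangle\le\eps^2\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Say that $b\in N_+$ is \emph{degenerate} if there is no nonzero projection $c\in Z^\theta$ for which $cb$ is invertible in $Nc$. The operator $Q$ is degenerate, because $\theta^n(Q)\to0$ strongly.

Let $b$ be degenerate and let $c\in Z^\theta$ be a nonzero projection. By paragraph \ref{par:int}, there is $x\in\fn c$ with $x^*(\eps^2-b)x\not\le0$. Multiplying $x$ on the right by a spectral projection $g\ne0$, we may assume that $x=xg$ and $x^*(\eps^2-b)x\ge\delta g$ for some $\delta>0$. Then $x$ has closed range, and its range projection $e_0=x(x^*x)^{-1}x^*$ is integrable, with $0\neq e_0\le c$ and $e_0be_0\le\eps^2$. In case (c) we may shrink $e_0$ to an abelian projection. Take a maximal family of such projections with orthogonal hulls, and add up a large finite subfamily. This produces an integrable projection $e_0$, abelian in case (c), with
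\begin{equation}\label{eq:e0}
\|\xi-c_\theta(e_0)\xi\|<\eps,\qquad e_0be_0\le\eps^2 .
\end{equation}

In case (b), take $b=Q$, and let $e_k\le e_0$ be as in Lemma \ref{lem:halve}. By dominated convergence, $\langle\Sigma(e_k)x_i\xi,x_i\xi\rangle\to0$. So $e=e_k$ works for large $k$.

In case (c), put $a=x_1x_1^*+x_2x_2^*$ and $\rho(b)=\frac12(k_1^*bk_1+k_2^*bk_2)$. Then $\rho\circ\theta=\mathrm{id}$ and $\Tr\circ\rho\le\frac12\Tr$. So $C=\sum_{j\ge1}\rho^j(a)$ satisfies $\Tr(C)\le\Tr(a)$, and in particular $C$ is bounded. From $Q=a+\theta(Q)$ we get $\rho^m(Q)\le Q+C$ for all $m$.

We claim that $Q+C$ is degenerate. Suppose $c(Q+C)\ge\delta c$ with $c\neq 0$ and $\delta>0$, and put $g_t=c\chi_{[0,t]}(Q)$. Then $g_{\delta/2}Cg_{\delta/2}\ge\frac\delta2g_{\delta/2}$, so $\Tr(g_{\delta/2})$ is bounded. The support of $Q$ is fixed by $\theta$, by Lemma \ref{lem:cons}(1). So the finite projection $g_0=\theta(g_0)$ dominates two orthogonal copies of itself, and $g_0=0$. The integer-valued functions $\Tr(g_t)$ therefore decrease to $0$ as $t\downarrow0$, and some $g_t$ with $t>0$ vanishes on a nonzero central projection under $c$. This contradicts the degeneracy of $Q$.

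Take $e_0$ as in \eqref{eq:e0} for $b=Q+C$. For a word $u$ of length $m$ in the letters $1,2$, let $k_u$ be the corresponding product, and write $e_0k_u^*Qk_ue_0=\mu_ue_0$ with $\mu_u\in Z_+c(e_0)$. The average of the $\mu_u$ is at most $\eps^2$, since $e_0\rho^m(Q)e_0\le\eps^2$. So there is a central partition $c(e_0)=\sum_uc_u$ with $c_u\mu_u\le\eps^2$. The projection $e=\sum_uc_uk_ue_0k_u^*$ has the same hull as $e_0$, and $eQe\le\eps^2$. Finally, $e\le\theta^m(e_0)$, so $\Sigma(e)\le\theta^m(\Sigma(e_0))$, which tends to $0$ strongly as $m\to\infty$.
\end{proof}

For $x\in\fn$ and a polynomial $\eta=\sum_{n\ge0}\lambda^n\eta_n\in\cK$, define
\[
\Gamma_x\eta=\sum_{n\ge0}\sum_{k>n}\lambda^k\theta^k(x^*)\eta_n\in\cK .
\]

\begin{lemma}\label{lem:sum}
Let $f$ be an integrable projection, let $\eta$ be a polynomial with $\eta_n\in\theta^n(f)H$, and put $h=\eta(1)$. For $x\in\fn$ and $\zeta=\sum_{j\ge0}\lambda^j\theta^j(f)x\xi$,
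\begin{align}
\omega_{h,x\xi}&=\Omega_{\eta,\zeta}+\Omega_{\Gamma_x\eta,\xi},\label{eq:cross}\\
\omega_h&=\Omega_\eta+\Omega_{\eta,\Gamma_f\eta}+\Omega_{\Gamma_f\eta,\eta}.\label{eq:self}
\end{align}
Moreover, $\|\zeta\|^2=\langle\Sigma(f)x\xi,x\xi\rangle$, and if $\eta$ is a monomial, then
\begin{equation}\label{eq:mono}
\|\Gamma_x\eta\|^2\le\Big\|\sum_{k\ge1}f\theta^k(xx^*)f\Big\|\,\|\eta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A\in\cE_k$. At $\lambda^kA$, the first term on the right of \eqref{eq:cross} is $\sum_n\langle A\eta_n,x\xi\rangle$, because $A\eta_n\in\theta^{n+k}(f)H$, and the second is zero. At $\lambda^{-k}A^*$, the two terms are the sums of $\langle\eta_n,Ax\xi\rangle$ over $n\ge k$ and over $n<k$. This proves \eqref{eq:cross}. At $\lambda^kA$, the three terms on the right of \eqref{eq:self} are the sums of $\langle A\eta_n,\eta_m\rangle$ over $m=n+k$, over $m<n+k$, and over $m>n+k$. Both sides are hermitian, so \eqref{eq:self} follows. The remaining assertions are immediate from the definitions.
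\end{proof}

\begin{proposition}
Condition (R) holds for $\xi$.
\end{proposition}

\begin{proof}
Let $h_i=x_i\xi$ with $x_i\in\fn_0$, let $0<\eps<1$, and take $e$ from Lemma \ref{lem:remote}. By Lemma \ref{lem:flat} and maximality, $c_\theta(e)$ is the sum of the hulls of a family of projections $f_l\le\theta^{m_l}(e)$ with $\sum_{n\ge1}f_l\theta^n(f_l)f_l\le\eps^2$. Keep a large finite subfamily, apply powers of $\theta$ to make the $m_l$ equal, and add. We obtain a projection $f\le\theta^m(e)$ with
\[
\|\xi-c_\theta(f)\xi\|<\eps,\qquad\sum_{n\ge1}f\theta^n(f)f\le\eps^2 .
\]
By Lemma \ref{lem:snell}, there is a family $(r_j,n_j)$, admissible for $\eps^2f$, such that $b=\sum r_j^*r_j$ satisfies $\|b\xi-\xi\|<\eps$. In particular, $\sum_j\|r_j\xi\|^2\le2$. Let the $\gamma_j$ be independent random variables, uniformly distributed on $\T$, and put
\[
\eta=\sum_j\gamma_j\lambda^{n_j}r_j\xi,\qquad h=\eta(1).
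\]
Lemma \ref{lem:sum} applies to $f$ and $\eta$, and also to $e$ and $\lambda^m\eta$. Write $\mathbb E$ for the expectation. The $\gamma_j$ are orthonormal, so $\mathbb E\|\eta\|^2\le2$. For the same reason, \eqref{eq:mono} gives $\mathbb E\|\Gamma_f\eta\|^2\le2\eps^2$ and $\mathbb E\|\Gamma_{x_i}(\lambda^m\eta)\|^2\le2\eps^2$. Hence, by \eqref{eq:self}, \eqref{eq:cross} and the Schwarz inequality,
\[
\mathbb E\|\omega_h-\Omega_\eta\|\le4\eps,\qquad\mathbb E\|\omega_{h,h_i}\|\le3\eps .
\]

It remains to compare $\Omega_\eta$ with $\Omega_\xi$. For $k\ge0$ put
\[
\kappa_k=\sum_{\substack{j\ne l\\ n_j=n_l+k}}\overline{\gamma_l}\gamma_j\,\theta^k(r_l^*)r_j\xi,\qquad\kappa=\sum_{k\ge0}\lambda^k\kappa_k .
\]
Evaluation at $\lambda^kA$, for $A\in\cE_k$, shows that the hermitian functional $\Omega_\eta-\Omega_\xi$ equals $\Omega_{\xi,b\xi-\xi}+\Omega_{\xi,\kappa}+\Omega_{\kappa-\kappa_0,\xi}$. Its norm is therefore at most $\eps+2\|\kappa\|$. The variables $\overline{\gamma_l}\gamma_j$, $j\ne l$, are orthonormal. Admissibility and the injectivity of $\theta$ give $\sum_{l:\,n_l\le n_j}\theta^{n_j-n_l}(r_lr_l^*)\le\eps^2$ for each $j$. Consequently
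\[
\mathbb E\|\kappa\|^2\le\sum_j\sum_{l:\,n_l\le n_j}\langle\theta^{n_j-n_l}(r_lr_l^*)r_j\xi,r_j\xi\rangle\le2\eps^2 .
\]
So $\|\omega_h-\Omega_\xi\|+\|\omega_{h,h_1}\|+\|\omega_{h,h_2}\|$ has expectation at most $14\eps$, and some choice of the $\gamma_j$ does at least as well.
\end{proof}

The proof of Theorem \ref{thm:C} is now complete.

\section{Absolute Continuity and Wandering Vectors}\label{sec:ac}

Fix an isometric representation $(S,\sigma)$ of an arbitrary $E$ on $H$, and put $N=\sigma(M)'$ and $\theta=\Phi_S$. Let $s_1$ and $s_2$ be the supports of the restrictions of $\sigma$ to the invariant subspaces $\Vac$ and $\Vw$. For $M=\mathbb C$, the first formula of the next lemma is due to Davidson, Li and Pitts \cite[Section 3]{DLP}.

\begin{lemma}\label{lem:central}
$\Vw=\sigma(s_2)\Vac$ and $P^\perp H=\sigma(\mathsf e)\Vac$.
\end{lemma}

\begin{proof}
Let $w$ be a wandering projection and let $y\in\fn w$. On $\bigoplus_n\theta^n(w)H$, the map $\sum\eta_n\mapsto\sum\theta^n(y)\eta_n$ is bounded. So, for $x=w+ty$ with $t>0$ small, the map $\sum\eta_n\mapsto\sum\theta^n(x)\eta_n$ is bounded below. Let $g\in N$ be the projection onto its range. Then $\theta^k(g)$ is the projection onto the image of $\bigoplus_{n\ge k}\theta^n(w)H$, so $\theta^k(g)\downarrow0$. Thus $g$ is the sum of the wandering projections $\theta^k(g-\theta(g))$. It follows that the range of $x$, and hence that of $y$, lies in $\Vw$. Therefore $c(w)\Vac=[\fn wH]\subseteq\Vw$. The supremum of the $c(w)$ is $\sigma(s_2)$, and the first formula follows.

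The infinite ampliation has structure projection $P^{(\infty)}$ and absolutely continuous subspace $\Vac^{(\infty)}$. Applying the first formula and \eqref{eq:three} to it gives $\sigma(\mathsf e)\Vac\subseteq P^\perp H$. The reverse inclusion is contained in paragraph \ref{par:structure}.
\end{proof}

\begin{theorem}\label{thm:decomp}
There is a countable, possibly empty, family of mutually orthogonal $E$-periodic projections $z_i$ such that
\[
\Vac=\Vw\oplus\bigoplus_iH_i,\qquad H_i=\sigma(z_i)\Vac .
\]
The compression $\theta_i$ of $\theta$ to $N_i=(\sigma(M)|_{H_i})'$ is an integrable, conservative automorphism with an inner power. Every nonzero central projection of $N_i$ fixed by $\theta_i$ is the image of an $E$-periodic projection $z\le z_i$.
\end{theorem}

\begin{proof}
Let $p_0\in N$ be the projection onto $\Vac\ominus\Vw$, which is $\sigma(s_1-s_2)\Vac$ by Lemma \ref{lem:central}. On $N_0=p_0Np_0$ define $\theta_0(b)=\sigma(s_2^\perp)\theta(b)$. Because $\Vac$ and $\Vw$ are invariant, $\theta_0$ is an endomorphism of $N_0$ and $\theta_0^n(b)=\sigma(s_2^\perp)\theta^n(b)$. So $\theta_0$ is integrable. A projection that wanders for $\theta_0$ also wanders for $\theta$, so $\theta_0$ is conservative. Theorem \ref{thm:C} now decomposes $(N_0,\theta_0)$ into systems $(N_i,\theta_i)$ with inner powers.

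Let $c\ne0$ be a central projection of $N_0$, fixed by $\theta_0$, such that $\theta_0^n$ is implemented on $N_0c$ by a unitary $u\in N_0c$. Then $c=\sigma(z)p_0$ for a unique central projection $z\le s_1-s_2$, and we must show that $z$ is $E$-periodic. The subspace $\Vw\oplus cH$ is invariant, so $s_2+z$ and $s_2$ are both $E$-saturated, by paragraph \ref{par:sat}. Restricting $S(zEz)$ and $\sigma(Mz)$ to $cH$ gives an isometric representation $(S',\sigma')$ of $F=zEz$. Here $\sigma'$ is faithful, and the associated endomorphism is the restriction of $\theta_0$ to $N_0c$. By \eqref{eq:En}, $S'(F^{\otimes n})=u\sigma'(Mz)$. Since $u$ commutes with $\sigma'(Mz)$, the map $\xi\mapsto(\sigma')^{-1}(u^*S'(\xi))$ is an isomorphism of $F^{\otimes n}$ onto $Mz$.
\end{proof}

To locate $P$, apply the construction of Section \ref{sec:crit} to $(N_i,\theta_i)$ on $H_i$. Since $\theta_i$ is an automorphism, $\cP$ is a $*$-algebra. Its ultra-weak closure $\fC_i$ is the crossed product of $Mz_i$ by the invertible bimodule $z_iEz_i$, and $t\mapsto t_0$ is a faithful normal conditional expectation of $\fC_i$ onto $\cE_0\cong Mz_i$. By Lemma \ref{lem:normal}, evaluation at $\lambda=1$ extends to a normal $*$-representation $\Lambda_i$ of $\fC_i$ on $H_i$. The $\theta_i$-fixed central projections of $N_i$ are central in $\fC_i$. Let $c_i$ be the largest of them for which $\Lambda_i$ is injective on $\fC_ic_i$.

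\begin{theorem}\label{thm:P}
We have $P^\perp H=\Vw\oplus\bigoplus_ic_iH_i$, and each nonzero algebra $N_ic_i$ is of type II. In particular, an absolutely continuous isometric representation has $P=0$ if and only if every $\Lambda_i$ is injective.
\end{theorem}

\begin{proof}
We drop the index from $\fC_i$, $\Lambda_i$, $\theta_i$ and $N_i$. By Lemma \ref{lem:central}, for the formula it suffices to show that $\sigma(\mathsf e)H_i=c_iH_i$. Recall that $\mathsf e$ is the support of the wandering vectors of the infinite ampliation. Those in the range of $\sigma^{(\infty)}(z_i)$ are the vectors $h\in H_i^{(\infty)}$ for which the functional $\phi_h(t)=\langle\Lambda(t)^{(\infty)}h,h\rangle$ satisfies $\phi_h(t)=\phi_h(t_0)$ on $\fC$.

Let $\ker\Lambda=\fC\kappa$, with $\kappa$ a central projection. Its zeroth coefficient $\kappa_0$ commutes with every $\cE_n$, so $\kappa_0$ is a $\theta$-fixed central element of $N$. As the expectation is faithful, $c_i$ is the kernel projection of $\kappa_0$. For $h$ as above, $\phi_h(\kappa_0)=\phi_h(\kappa)=0$, so $h\in(c_iH_i)^{(\infty)}$. Conversely, let $\phi$ be a positive normal functional on $\cE_0$ with support $c_i$. Then $t\mapsto\phi(t_0)$ factors through $\Lambda$, so it equals $\phi_h$ for some $h\in H_i^{(\infty)}$. This $h$ is wandering and has support $c_i$. The formula follows.

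If a nonzero functional $t\mapsto\phi(t_0)$ came from a vector of $H_i$ itself, that vector would be wandering, whereas $\theta$ is conservative. We show that this happens if $Nc_i$ has a summand $Nc\neq0$ of type III or of type I. We may take $c$ to be fixed by $\theta$, and $\cE_0c$ has the same type as $Nc$.

In the type III case, $\fC c$ has a faithful normal conditional expectation onto a type III algebra, and so is of type III \cite{To59}. Then every normal state of $\Lambda(\fC c)\cong\fC c$ is a vector state.

In the type I case, $\theta$ is periodic on the center. So there are a nonzero central projection $z\le c$ and $m\ge1$ such that $\theta^m$ fixes the center of $Nz$ and $z\theta^j(z)=0$ for $0<j<m$. Since $Nz$ is of type I, $\theta^m$ is implemented on it by a unitary $u\in Nz$. Thus $z\cE_jz=0$ unless $m$ divides $j$, and $z\cE_{mk}z=u^k\cE_0z$. If $q\le z$ is a nonzero abelian projection of $\cE_0$, then $q\fC q$ is generated by $q\cE_0q$ and $\lambda^muq$, and so is abelian. Every normal state of the abelian algebra $\Lambda(q\fC q)\cong q\fC q$ is a vector state, and we apply this to $t\mapsto\phi(t_0)$ with $\phi$ supported under $q$.
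\end{proof}

\section{Periodic Correspondences and Weak Closures}\label{sec:periodic}

Problem 6.1 of \cite{MS11} asks when the image of $H^\infty(E)$ under an induced representation is ultra-weakly closed. It always is.

\begin{proposition}\label{prop:induced}
For every normal representation $\tau$ of $M$, the algebra $\tau^{\cF(E)}(H^\infty(E))$ is weakly closed, and each of its elements has a preimage of the same norm.
\end{proposition}

\begin{proof}
Let $(S,\sigma)$ be the isometric representation induced by $\tau$, let $\theta=\Phi_S$, and let $P_n\in\sigma(M)'$ be the projection onto the $n$th summand of the Fock space. The support $s$ of $\sigma$ is $E$-saturated. The representation $\sigma^{\cF(E)}$ of $H^\infty(E)$ is the direct sum, over $n\geq0$, of the restrictions of $\tau^{\cF(E)}$ to the ranges of the projections $\sum_{k\ge n}P_k$. By paragraph \ref{par:sat}, then, $\|\tau^{\cF(E)}(a)\|=\|a\varphi_\infty(s)\|$ for $a\in H^\infty(E)$.

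Let $B$ lie in the weak closure of the image, and put $B_j=\sum_nP_{n+j}BP_n$. Then $B_j=0$ for $j<0$. If $j\ge0$ and $b=P_mbP_n\in\sigma(M)'$, then $\theta^j(b)BP_n=P_{m+j}Bb$, because this relation is weakly closed and holds for each $S(\xi)$, $\xi\in E^{\otimes k}$. Hence $B_j\in\cE_j=S(E^{\otimes j})$. So the Fej\'er means of $B$ have the form $\tau^{\cF(E)}(a_k)$ with $a_k\in H^\infty(E)\varphi_\infty(s)$ and $\|a_k\|\le\|B\|$. Any ultra-weak cluster point of the $a_k$ is a preimage of $B$.
\end{proof}

We turn to the examples. Let $z=s_1-s_2$ be $E$-periodic, put $F=zEz$, and fix an isomorphism $F^{\otimes n}\cong Mz$. Given a faithful normal $Mz$-module $K_0$, put
\[
H(K_0)=\bigoplus_{k\in\mathbb Z}G_k,\qquad G_{ln+j}=F^{\otimes j}\otimes K_0\quad(l\in\mathbb Z,\ 0\le j<n).
\]
The evident unitaries $F\otimes G_k\to G_{k+1}$ define an isometric representation $(S,\sigma)$ of $F$ on $H(K_0)$. Each $G_k$ consists of wandering vectors, so the representation is absolutely continuous. If $\xi\in F^{\otimes n}$ corresponds to the unit of $Mz$, then $u=S(\xi)$ is a unitary in $\sigma(M)'$ that implements $\theta^n$. In particular, $\theta$ is an automorphism. Each $\theta^j(u)$ also implements $\theta^n$, and so is a central multiple of $u$. Therefore
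\[
U=u\,\theta(u)\cdots\theta^{n-1}(u)
\]
lies in $S(F^{\otimes n^2})$ and is fixed by $\theta$. Thus $U$ commutes with the representation, and it maps $G_k$ onto $G_{k+n^2}$. As an $Mz$-module, $H(K_0)$ is then $L^2(\T)\otimes L$, where $L=\bigoplus_{0\le k<n^2}G_k$, and $U$ is multiplication by $\lambda$.

Any subrepresentation $(S_1,\sigma_1)$ on a reducing subspace $H_1$ can be transferred to $E$. The formulas $T(\xi)=S_1(\varphi(z)\xi z)$ and $a\mapsto\sigma_1(az)$ define a completely contractive representation of $E$ with $\Phi_T=\Phi_{S_1}$. Its minimal isometric dilation $(V,\rho)$, acting on $K$ say, is absolutely continuous by paragraph \ref{par:ext}. The space $K\ominus H_1$ is induced from the defect space $\varphi(z^\perp)E\otimes H_1$ \cite[paragraph 2.12]{MS11}. Since $s_1$ and $s_2$ are saturated, this space is supported by $s_2$, and so $\rho(z)K=H_1$. It follows that the corners $\rho(z)\cS\rho(z)$ and $\rho(z)\cS_0\rho(z)$ for $V$ are the corresponding algebras for $S_1$. Also, a vector of $H_1$ is wandering for $V$ if and only if it is wandering for $S_1$, and likewise for ampliations.

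\begin{example}\label{ex:half}
Let $H_1$ be the spectral subspace of $U$ for a half circle. By Runge's theorem, the identity on $H_1$ is a norm limit of polynomials in $U|_{H_1}$ without constant term. So $\rho(z)\in\cS_0$, and $P\ge\rho(z)\ne0$, although $(V,\rho)$ is absolutely continuous.
\end{example}

\begin{example}\label{ex:II}
Suppose $Mz$ is of type II. Choose $K_0$ so that the commutant of $Mz$ on it is finite, and choose faithful submodules $K_0\supseteq K_1\supseteq\cdots$ with intersection zero. Since $\theta$ is an automorphism and carries the projection onto $G_k$ to the projection onto $G_{k+1}$, the commutant of $Mz$ on $L$ is finite. The subspaces $H(K_l)=L^2(\T)\otimes L_l$ are reducing, and $L_l\downarrow0$. Partition $\T$ into sets $\Delta_0,\Delta_1,\dots$ of positive measure, and put
\[
H_1=\bigoplus_lL^2(\Delta_l)\otimes L_l .
\]
This is a reducing subspace. The modules $K_l^{(\infty)}$ are all isomorphic, so $S_1^{(\infty)}$ is unitarily equivalent to $S^{(\infty)}$ and is spanned by wandering vectors. Hence $z\le\mathsf e$ for $V$. As $K\ominus H_1\subseteq\Vw$, Lemma \ref{lem:central} shows that $V$ has structure projection zero.

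On the other hand, no finite ampliation $S_1^{(k)}$ has a nonzero wandering vector $h$. For if $h$ is wandering, the $M_*$-valued function $\lambda\mapsto\langle\sigma(\cdot)h(\lambda),h(\lambda)\rangle$ has no nonzero Fourier coefficients other than the zeroth, and so is constant almost everywhere. The module generated by $h$ then embeds in $L_l^{(k)}$ for every $l$. The center-valued trace on the commutant of $Mz$ in $L^{(k)}$ shows that $h=0$. Thus $\rho(z)\Vw=0$, and $\Vw\ne P^\perp K$.

By Lemma \ref{lem:cons}(1), it also follows that every invariant subspace of every finite ampliation of $S_1$ is reducing. So the weakly closed algebra generated by $S_1$ is self-adjoint and contains $U^*$. The ultra-weakly closed algebra does not: if $h\neq0$ is wandering for $S_1^{(\infty)}$, then that algebra maps $Uh$ into $\{h\}^\perp$. Consequently the algebra $\cS$ for $V$ is not weakly closed.
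\end{example}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorems \ref{thm:decomp} and \ref{thm:P} show that (1) implies (2). Example \ref{ex:II} shows that each of (2) and (3) implies (1).

Assume (2), and let $B$ lie in the weak closure of $\cS$. Then $BP\in W^*(\cS)P\subseteq\cS$, so we need only consider $BP^\perp$. The restriction of $S\times\sigma$ to $P^\perp H=\Vw$ is absolutely continuous. Let $\Psi$ be its ultra-weakly continuous extension to $H^\infty(E)$. If $w_1,\dots,w_k$ are wandering projections, then $w_1\oplus\dots\oplus w_k$ is wandering for $S^{(k)}$ and generates an invariant subspace on which the representation is induced. The restriction of $B^{(k)}$ to this subspace lies in the weak closure of the induced algebra. By Proposition \ref{prop:induced}, there is $a\in H^\infty(E)$ with $\|a\|\le\|B\|$ such that $\Psi(a)$ and $B$ agree on the range of each $w_j$. By compactness, one $a$ serves for all wandering projections. Then $BP^\perp=\Psi(a)P^\perp\in\cS$.
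\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorem \ref{thm:decomp} and \eqref{eq:three} show that (1) implies (2). By paragraph \ref{par:ext}, (2) implies (3). An isometric representation is its own minimal isometric dilation, so (3) implies (4), by \eqref{eq:three}. Example \ref{ex:half} shows that (4) implies (1). If these conditions hold and $(S,\sigma)$ is absolutely continuous, then $P=0$, so $\mathsf e$ is the support of $\sigma$. The algebra $\cS$ is weakly closed by Theorem \ref{thm:B}, and the last assertion follows from paragraph \ref{par:structure}.
\end{proof}

The decomposition obtained in \cite{K13} for row isometries, and in \cite{DDL} for graphs, now extends as follows.

\begin{corollary}
Suppose there is no $E$-periodic projection. Then every isometric representation of $E$ is a direct sum of four representations, any of which may be absent:
\begin{enumerate}
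\item[(1)] an induced representation;
\item[(2)] a fully coisometric, absolutely continuous representation, spanned by wandering vectors;
\item[(3)] a representation with $\Vac=0$, for which $\cS$ is a von Neumann algebra;
\item[(4)] a representation in which $PH$ is cyclic for $\cS$ and $P^\perp H$ is cyclic for $\cS^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $P^\perp H=\Vac$, the structure projection of a direct summand is the restriction of $P$. Let $C_1$ and $C_2$ be the central supports of $P$ and $P^\perp$ in $W^*(\cS)$. On $C_1^\perp H$ the representation is absolutely continuous, and the Wold decomposition \cite[Theorem 2.9]{MS99} splits it into (1) and (2). On $C_2^\perp H$ we have $P=I$, which gives (3). What remains is the case $C_1=C_2=I$. Then $[\cS PH]=[W^*(\cS)PH]=H$. The projection $g$ onto the orthogonal complement of $[\cS^*P^\perp H]$ satisfies $\theta(g)\le g\le P$. So the wandering projection $g-\theta(g)$ is zero, $gH$ is reducing, and $g\le C_2^\perp=0$.
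\end{proof}

\begin{remark}
Wandering vectors lead to the reflexivity of free semigroup algebras in \cite{K11} and of free semigroupoid algebras in \cite{DDL}. Reflexive algebras are weakly closed, so Example \ref{ex:II} shows that $\cS$ need not be reflexive for a general $E$. We have not determined whether periodic parts of type II are the only obstruction.
\end{remark}

\end{document}
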